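\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ON}{\textsl{O'N}}

\title{Weight $3/2$ Moonshine for Every Finite Group}
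\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F22, 11F37, 11F50}

\begin{document}

\begin{abstract}
Duncan, Mertens and Ono discovered weight $3/2$ moonshine for the O'Nan group, and asked whether it extends to other sporadic groups and to other half-integral weights. We prove that it extends to every finite group, in each of the weights $3/2,7/2,11/2,\dots$, once the order of the pole is allowed to depend on the group. The McKay--Thompson series have a common polar part $\pm q^{-d}$ and satisfy the optimality condition that replaces the genus zero property. The modules are non-virtual in every positive degree, and a positive proportion of integers $d$ occur. We also prove, using Borcherds products and Mazur's theorem on $J_0(p)$, that the graded dimension of the O'Nan module itself supports optimal moonshine for $\Z/p\Z$ for every prime $p$.
\end{abstract}

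\maketitle

\section{Introduction and Statement of Results}

Monstrous moonshine \cite{CN,Bor92} attaches a Hauptmodul to each element of the monster. Six sporadic simple groups, the \emph{pariahs}, are not involved in the monster, and Conway and Norton asked whether they have moonshine too. Duncan, Mertens and Ono \cite{DMO} answered this for the O'Nan group $\ON$. They found a virtual graded $\ON$-module $W^{\ON}$ whose McKay--Thompson series are modular forms of weight $3/2$, the graded dimension being
\begin{equation}\label{eq:F1A}
F_{1A}=-q^{-4}+2+26752q^3+143376q^4+8288256q^7+\cdots .
\end{equation}
They used it to relate character values to class numbers and Selmer groups. They also suggested that other sporadic groups should have moonshine of this kind, and asked about other half-integral weights.

Weight $3/2$ moonshine has since been studied for the Thompson group by Khaqan \cite{Khaqan}, and, without poles, for groups of prime order by Cheng, Duncan and Mertens \cite{CDM}. Beneish \cite{Beneish} treated a weight $2$ analogue. In weight $0$, DeHority, Gonzalez, Vafa and Van Peski \cite{DGVV} attached modular functions of the expected levels to an arbitrary finite group, but only by giving up the Hauptmodul property. Here we show that in weight $3/2$ every finite group can be reached while keeping the counterpart of that property.

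\subsection{Moonshine and Optimality}

Let $k\geq2$ be even, and write $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi iz}$. A weakly holomorphic Jacobi form of weight $k$ and index $1$ for $\Gamma_0(N)$ has an expansion $\varphi=\sum c(4n-r^2)q^n\zeta^r$. We identify it with
\[
F=\sum_{m\equiv0,3\ (4)}c(m)q^m,
\]
which is a form of weight $k-\frac12$ in the Kohnen plus space for $\Gamma_0(4N)$. The \emph{polar part} of $F$ is $\sum_{m\leq0}c(m)q^m$. We call $F$ \emph{optimal of level $N$} if $\varphi$ vanishes at every cusp of $\Gamma_0(N)$ other than $\infty$. This means that, for $\gamma\in\SL_2(\Z)\setminus\Gamma_0(N)$, only terms $q^n\zeta^r$ with $4n>r^2$ occur in $\varphi|\gamma$.

An optimal form is determined by its polar part up to a cusp form. This is the analogue of the Hauptmodul property singled out in \cite{DMO}. It is easy to turn optimal forms with rational coefficients into graded characters by multiplying them all by a large integer. The problem is to do so with a polar part that is a single power of $q$ with coefficient $\pm1$.

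\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $k\geq 2$ be even. There are positive integers $r$ and $C$, depending only on $\#G$ and $k$, with the following property. Let $d$ be a positive multiple of $4$ such that
\[
\ord_Q(d)\equiv-1\pmod{2r}\qquad\text{for some prime }Q>C.
\]
Then there is a graded $G$-module
\[
W=\bigoplus_{0<m\equiv0,3\ (4)}W_m
\]
such that, for each $g\in G$, the series
\[
F_{[g]}=(-1)^{k/2}q^{-d}+\sum_{m>0}\tr(g|W_m)q^m
\]
is optimal of weight $k-\frac12$ and level $o(g)$. It depends only on the order $o(g)$. Moreover, every irreducible representation of $G$ occurs in every $W_m$ with positive multiplicity.
\end{theorem}

The integers $d$ in the theorem include a set of positive density. Taking $k=2$, we obtain weight $3/2$ moonshine for all twenty-six sporadic groups.

\begin{remark}
No single $d$ serves all groups. For $k=2$ there are no cusp forms of level $1$ or $2$, so the optimal forms $F_1$ and $F_2$ with polar part $-q^{-d}$ are unique if they exist. They are distinct, since $F_1$ has a pole at the cusp $0$. The group $(\Z/2\Z)^s$ requires $F_1\equiv F_2\pmod{2^s}$, which fails for large $s$.
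\end{remark}

By Theorem \ref{thm:main}, what can distinguish $\ON$ is the smallness of the pole in \eqref{eq:F1A}. One might expect this pole to select the primes $2,3,5,7,11,19,31$ that divide $\#\ON$, much as the genus zero property selects the primes that divide the order of the monster. Our second result shows that it excludes no prime.

\begin{theorem}\label{thm:prime}
For every prime $p$ there is an optimal form $F_p$ of weight $3/2$ and level $p$, with integer coefficients and polar part $-q^{-4}+2$, such that
\[
F_p\equiv F_{1A}\pmod p.
\]
Consequently every group of prime order, and every non-abelian group whose order is a product of two primes, has a virtual graded module with graded dimension $F_{1A}$ and optimal McKay--Thompson series.
\end{theorem}

For $p=11,19,31$ such congruences were verified in \cite{DMO} by computer. The proof given here involves no computation. It also yields, for all $p\geq 5$, the type of congruence on which the Selmer group criteria of \cite{DMO} rest. Let $H(D)$ denote the Hurwitz class number.

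\begin{corollary}\label{cor:class}
For each prime $p\geq5$ there is a cusp form $\sum b_p(m)q^m$ of weight $3/2$ in the plus space for $\Gamma_0(4p)$, with $p$-integral rational coefficients, such that
\[
\dim W^{\ON}_D\equiv-24H(D)+b_p(D)\pmod p
\]
for every fundamental discriminant $-D<0$ with $\left(\frac{-D}{p}\right)=-1$.
\end{corollary}

\begin{remark}
These results leave several things open. As in \cite{DMO}, the modules are obtained from their characters, and we construct no vertex algebra acting on them. The integers $d$ in Theorem \ref{thm:main} are large and in general not fundamental, and we give no bound for the least one. We do not address the question in \cite{DMO} about Shimura varieties, and we produce no new elements of Tate--Shafarevich groups.
\end{remark}

\subsection{Methods}

Section \ref{sec:Jacobi} collects facts about Jacobi forms. In Section \ref{sec:cong} we use eta quotients to show that the obstructions to moonshine for $G$, taken over all polar parts at once, form a \emph{finite} abelian group. Hecke operators act on this group, and in Section \ref{sec:proof} the periodicity of the Hecke recursion shows that $q^{-d}$ is unobstructed. The idea of using odd powers of an auxiliary prime goes back to work of Ono \cite{Ono} and Treneer \cite{Treneer} on congruences for coefficients, although we need no Galois representations. Positivity follows from an estimate that is uniform in $d$ and $m$.

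Theorem \ref{thm:prime} is proved in Section \ref{sec:prime}. The argument is in the spirit of the work of Gross \cite{Gross12} and Bruinier--Li \cite{BL} on generalized Jacobians. Mazur's theory of the Eisenstein ideal was applied to moonshine without poles in \cite{CDM}. Section \ref{sec:ex} contains a numerical example.

\section{Jacobi Forms and Hecke Operators}\label{sec:Jacobi}

Put $\kappa=k-\frac12$, $\tau=x+iv$ and $e(\alpha)=e^{2\pi i\alpha}$. Throughout, $d$ denotes a positive integer congruent to $0$ or $1$ modulo $4$.

\subsection{The Theta Decomposition}

A Jacobi form of index $1$ decomposes as $\varphi=h_0\theta_0+h_1\theta_1$, where $\theta_\mu=\sum_{r\equiv\mu\,(2)}q^{r^2/4}\zeta^r$, and then $F(\tau)=h_0(4\tau)+h_1(4\tau)$ (see \cite[\S5]{EZ}). The vector $h=h_0\ee_0+h_1\ee_1$ has weight $\kappa$ for a unitary representation $\varrho$ of $\Mp_2(\Z)$ with finite image. We include $\varrho$ in the slash operator, so that
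\begin{equation}\label{eq:slash}
\begin{split}
(h|T)_\mu(\tau)&=e(\mu^2/4)\,h_\mu(\tau+1),\\
(h|S)_\mu(\tau)&=\frac{i^k}{\sqrt2}(-i\tau)^{-\kappa}\sum_{\nu=0,1}(-1)^{\mu\nu}h_\nu(-1/\tau).
\end{split}
\end{equation}
The form $F$ is optimal of level $N$ exactly when $h$ vanishes at each cusp of $\Gamma_0(N)$ other than $\infty$.

\begin{lemma}\label{lem:rational}
The optimal forms of level $N$ with a pole of order at most $B$ have a basis with integer coefficients. So do the cusp forms of level $N$.
\end{lemma}

\begin{proof}
Write $\varphi=f_1\phi_{0,1}+f_2\phi_{-2,1}$, where $\phi_{0,1}$ and $\phi_{-2,1}$ are the weak Jacobi forms of \cite[\S9]{EZ}. These have integer coefficients, and $f_1,f_2$ are uniquely determined weakly holomorphic forms of weights $k,k+2$ for $\Gamma_0(N)$.

The group $\Aut(\C)$ acts on such forms through their coefficients. Suppose that $\sigma\in\Aut(\C)$ raises $N$th roots of unity to the power $t$. For $\gamma\in\SL_2(\Z)$ we have $(f_i|\gamma)^\sigma=f_i^\sigma|\gamma'$, where $\gamma'$ is conjugate to $\gamma$ modulo $N$ by $\operatorname{diag}(1,t)$ (cf.\ \cite[Chapter 6]{Shimura}). Hence $(\varphi|\gamma)^\sigma=\varphi^\sigma|\gamma'$. Since $\gamma'\in\Gamma_0(N)$ if and only if $\gamma\in\Gamma_0(N)$, both spaces are stable under $\Aut(\C)$. They are finite-dimensional, so their reduced echelon bases are rational. The denominators are bounded because this is so for $f_1$ and $f_2$.
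\end{proof}

\subsection{Existence of Optimal Forms}

We use Serre duality in the following form \cite[Theorem 3.1]{Bor99}.

\begin{proposition}\label{prop:duality}
Fix a subgroup of finite index in $\Mp_2(\Z)$, a representation of it with finite image, and a weight $w$. At each cusp prescribe finitely many admissible Fourier terms with exponents $\leq0$ (resp.\ $<0$). They are the terms with such exponents of a weakly holomorphic form if and only if they pair to zero, under the sum of residues, with every holomorphic form (resp.\ cusp form) of weight $2-w$ for the dual representation.
\end{proposition}

\begin{lemma}\label{lem:exist}
If the square-free part of $d$ does not divide $2N$, then $q^{-d}$ is the polar part of an optimal form of level $N$ with rational coefficients of bounded denominator.
\end{lemma}

\begin{proof}
For $k\geq4$ the dual weight is negative and there is no obstruction. Let $k=2$, and let $f$ be holomorphic of weight $\frac12$ and level $N$ for the dual of $\varrho$. Then $f_0(4\tau)+f_1(4\tau)$ is a holomorphic form of weight $\frac12$ for $\Gamma_0(4N)$. By the theorem of Serre and Stark \cite{SS} it is supported on exponents $tj^2$ with $t\mid N$. So its coefficient of $q^d$ vanishes. Now apply Proposition \ref{prop:duality} and Lemma \ref{lem:rational}.
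\end{proof}

\subsection{Hecke Operators}

For a prime $Q\nmid2N$, the Hecke operator on Jacobi forms of level $N$ (cf.\ \cite[\S4]{EZ}) is given by
\begin{equation}\label{eq:Hecke}
T_QF=\sum_m\left(c(Q^2m)+\left(\frac{-m}{Q}\right)Q^{k-2}c(m)+Q^{2k-3}c(m/Q^2)\right)q^m .
\end{equation}

\begin{lemma}\label{lem:Hecke}
The operator $T_Q$ preserves optimality.
\end{lemma}

\begin{proof}
By \eqref{eq:Hecke}, $T_Qh$ is a linear combination of the functions $h((\tau+4b)/Q^2)$, $h(\tau+4b/Q)$ and $h(Q^2\tau)$ with $b\in\Z$. A rational number is $\Gamma_0(N)$-equivalent to $\infty$ exactly when $N$ divides its denominator. None of these substitutions affects this condition.
\end{proof}

\section{Congruences Between Levels}\label{sec:cong}

Let $\calA_N$ be the group of optimal forms of weight $\kappa$ and level $N$ with integer coefficients. Fix a positive integer $n$. A \emph{compatible family} is a tuple $(F_N)_{N\mid n}$, with $F_N\in\calA_N$, such that all the $F_N$ have the same polar part and
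\begin{equation}\label{eq:compatible}
F_N\equiv F_M\pmod{p^a}
\end{equation}
whenever $p$ is prime, $p^a\parallel n$, and $M$ is the prime-to-$p$ part of $N$.

Let $\calP$ be the free abelian group on those $q^{-d}$ for which the square-free part of $d$ does not divide $2n$. Let $\calP_0\subset\calP$ be the subgroup of elements that are polar parts of compatible families. The main result of this section is the following.

\begin{theorem}\label{thm:finite}
The group $\calO=\calP/\calP_0$ is finite.
\end{theorem}

We first construct congruent forms with any sufficiently large pole order.

\begin{proposition}\label{prop:monic}
Let $N,a\geq1$, let $p$ be prime, and let $M$ be the prime-to-$p$ part of $N$. For all sufficiently large $d$ there are $X_d\in\calA_N$ and $X'_d\in\calA_M$, both with leading term $q^{-d}$, such that $X_d\equiv X_d'\pmod{p^a}$.
\end{proposition}

\begin{proof}
Let $J_i(N)=\sum_{t\mid N}\mu(N/t)t^i$ be the Jordan totients, and put
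\[
U_N(\tau)=\prod_{t\mid N}\Delta(t\tau)^{-t\mu(N/t)} .
\]
This has weight $-12J_1(N)$ for $\Gamma_0(N)$, and no zeros or poles on the upper half-plane $\HH$. At a cusp with denominator $c$ its order in $q$ is $-\sum_{t\mid N}\mu(N/t)\gcd(c,t)^2$. By multiplicativity this is $0$ unless $N\mid c$. So the only pole of $U_N$ is at $\infty$, where $U_N\in q^{-J_2(N)}(1+q\Z[[q]])$.

The level one Jacobi forms $E_{4,1}$ and $\phi_{10,1}$ of \cite{EZ} correspond to the integral series $1+56q^3+\cdots$ and $q^3-2q^4+\cdots$. Multiplying a Jacobi form by $f(\tau)$ multiplies its series by $f(4\tau)$. Let $s\geq1$, and let $m\equiv0,3\pmod4$ with $3\leq m<4s$. Multiplying one of these two forms by $\Delta^{\lfloor m/4\rfloor}$ and by a monomial in $E_4$ and $E_6$, we obtain an integral level one Jacobi cusp form $\phi$ of weight $k+12s$ whose series begins with $q^m$.

Now let $w$ be a positive multiple of $p^{a-1}$ and take $s=wJ_1(N)$. Then $\phi\,U_N^w$ lies in $\calA_N$, and its leading term is $q^{-d}$ with $d=4wJ_2(N)-m$. As $m$ varies, $d$ takes all admissible values in an interval. The length of this interval tends to infinity with $w$, whereas its right endpoint advances by a constant as $w$ increases by $p^{a-1}$. Hence every large $d$ occurs. This gives $X_d$. If $p\nmid N$ we take $X'_d=X_d$.

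Suppose that $N=Mp^e$ with $e\geq1$. Then
\[
U_N(\tau)=\frac{U_M(p^e\tau)^{p^e}}{U_M(p^{e-1}\tau)^{p^{e-1}}}\equiv U_M(\tau)^{J_2(p^e)}\pmod p,
\]
and so $U_N^w\equiv U_M^{wJ_2(p^e)}\pmod{p^a}$. Choose a holomorphic level one form $A\in1+pq\Z[[q]]$ of weight $12(p-1)$. For $p\leq3$ a power of $E_4$ will do, and for $p\geq5$ we may lift the reduction of $E_{p-1}^{12}$. The number
\[
w'=wJ_1(M)\,\frac{J_2(p^e)-J_1(p^e)}{p-1}
\]
is a positive multiple of $w$, so $A^{w'}\equiv1\pmod{p^a}$. The form $\phi\,U_M^{wJ_2(p^e)}A^{w'}$ has weight $k$, is optimal of level $M$, and is the required $X_d'$.
\end{proof}

\begin{lemma}\label{lem:finite}
In the notation of Proposition \ref{prop:monic}, let $F\in\calA_N$ and $F'\in\calA_M$ range over all pairs with equal polar parts. Then $F-F'$ takes only finitely many values modulo $p^a$.
\end{lemma}

\begin{proof}
Suppose that Proposition \ref{prop:monic} applies to all $d>B$. Subtracting integer multiples of the pairs $(X_d,X'_d)$ from $(F,F')$, we reduce the pole order of $F$ to at most $B$. This does not change $F-F'$ modulo $p^a$. Hence the coefficients of $q^{-d}$ in the new $F'$ are divisible by $p^a$ for $d>B$. Subtracting multiples of the $p^aX'_d$, we reduce the pole order of $F'$ to at most $B$ as well. The pair now lies in a fixed finitely generated group, whose image modulo $p^a$ is finite.
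\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $N\mid n$. By Proposition \ref{prop:monic}, the group of all integral polar parts modulo those of $\calA_N$ is finitely generated. The image of $\calP$ in it is torsion by Lemma \ref{lem:exist}, and is therefore finite. So there is a subgroup $\calP_1$ of finite index in $\calP$ whose elements are polar parts of forms in $\calA_N$ for every $N\mid n$.

As $\calP_1$ is free, we can choose homomorphisms $s_N\colon\calP_1\to\calA_N$ such that $s_N(P)$ has polar part $P$. For each of the finitely many conditions \eqref{eq:compatible}, the homomorphism
\[
P\longmapsto s_N(P)-s_M(P)\pmod{p^a}
\]
has finite image by Lemma \ref{lem:finite}. The intersection of their kernels has finite index in $\calP$ and is contained in $\calP_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We take $n=\#G$ in Section \ref{sec:cong}.

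\subsection{Integrality of Multiplicities}

\begin{lemma}\label{lem:Brauer}
Let $t$ be an integer-valued function on the set of orders of elements of $G$. Suppose that $t(N)\equiv t(M)\pmod{p^a}$ whenever $p^a\parallel\#G$ and $M$ is the prime-to-$p$ part of $N$. Then $\xi(g)=t(o(g))$ is a virtual character of $G$.
\end{lemma}

\begin{proof}
By Brauer's characterization of characters \cite[\S11.1]{Serre}, it suffices to show that $\langle\xi,\chi\rangle_K\in\Z$ for each nilpotent subgroup $K$ and each irreducible character $\chi$ of $K$. This number is rational, because $\xi$ depends only on orders.

Fix a prime $p$, and write $K=K_p\times K'$ and $\chi=\chi_p\otimes\chi'$, with $K_p$ the Sylow $p$-subgroup. We have $\xi(gg')\equiv\xi(g')\pmod{\#K_p}$ for $g\in K_p$ and $g'\in K'$. So $\langle\xi,\chi\rangle_K$ differs from $\langle1,\chi_p\rangle_{K_p}\langle\xi,\chi'\rangle_{K'}$ by an algebraic integer divided by $\#K'$. It is therefore $p$-integral.
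\end{proof}

Thus the coefficients of a compatible family define a virtual graded $G$-module.

\begin{proposition}\label{prop:periodic}
Let $r$ be the order of $\Aut(\calO\oplus\calO)$, and let $Q$ be a prime not dividing $2n\cdot\#\calO$. If $\ord_Q(d)\equiv-1\pmod{2r}$, then $q^{-d}\in\calP_0$.
\end{proposition}

\begin{proof}
Put $\lambda=Q^{2k-3}$. By \eqref{eq:Hecke}, $T_Q$ acts on $\calP$ by
\[
T_Q\,q^{-d}=\lambda q^{-dQ^2}+\left(\frac dQ\right)Q^{k-2}q^{-d}+q^{-d/Q^2},
\]
where the last term is omitted unless $Q^2\mid d$. Formula \eqref{eq:Hecke} has integer coefficients and does not depend on $N$. By Lemma \ref{lem:Hecke}, $T_Q$ therefore preserves compatible families, and so acts on $\calO$.

Suppose that $Q\parallel d_0$. Put $P_{-1}=0$, and $P_j=\lambda^jq^{-d_0Q^{2j}}\in\calP$ for $j\geq0$. Then for $j\geq0$ we have
\[
\begin{pmatrix}P_{j+1}\\P_j\end{pmatrix}=\begin{pmatrix}T_Q&-\lambda\\1&0\end{pmatrix}\begin{pmatrix}P_j\\P_{j-1}\end{pmatrix}.
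\]
Since $\lambda$ is invertible on $\calO$, this matrix is an automorphism of $\calO\oplus\calO$. So the image of $P_j$ in $\calO$ depends only on $j$ modulo $r$, for all $j\geq-1$. In particular it vanishes when $j\equiv-1\pmod r$. Dividing by $\lambda^j$, we find that $q^{-d_0Q^{2j}}\in\calP_0$ for these $j$. Every $d$ in the statement has this form.
\end{proof}

\subsection{Positivity of Multiplicities}

We need bounds for coefficients that are uniform in the pole order.

\begin{proposition}\label{prop:bound}
Suppose that $4\mid d$, and that $i^kq^{-d}$ is the polar part of an optimal form of level $N$. Then there is such a form whose coefficients $c^*_N(m)$ are real and satisfy
\[
c_N^*(m)=\delta_{N,1}\,\pi\sqrt2\left(\frac md\right)^{\frac{\kappa-1}2}I_{\kappa-1}\bigl(\pi\sqrt{dm}\bigr)+O\left(e^{\frac34\pi\sqrt{dm}}\right)
\]
for all $0<m\equiv0,3\pmod 4$. The implied constant depends only on $N$ and $k$.
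\end{proposition}

\begin{proof}
Put $\delta=d/4$ and $\nu=m/4$. Below, $A$ denotes a constant depending only on $k$, which may change from line to line. Fix a smooth function $\psi\colon\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[\frac54,\infty)$. For $Y>0$ form the locally finite sum
\[
R_Y=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\left(i^k\psi(v/Y)\,q^{-\delta}\ee_0\right)\Big|\gamma .
\]
Let $h$ correspond to an optimal form with the given polar part. Then $u_Y=h-R_Y$ decays exponentially at every cusp. Unfolding shows that $R_Y-R_{Y'}$ is orthogonal to cusp forms. After changing $h$ by a cusp form, we may therefore assume that $u_Y$ is orthogonal to cusp forms for every $Y$.

Let $L=-2iv^2\partial/\partial\overline\tau$ be the lowering operator. The essential spectrum of the Laplacian $L^*L$ lies in $[(\kappa-1)^2/4,\infty)$ (see \cite{Roelcke}). Since $\kappa>1$, this interval omits $0$, and the kernel of $L^*L$ consists of the cusp forms. In Petersson norms we thus have
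\[
\|u_Y\|\ll\|Lu_Y\|=\|LR_Y\|.
\]
Only cosets with $Y\leq\operatorname{Im}\gamma\tau\leq\frac54Y$ contribute to $LR_Y(\tau)$. The number of cosets with $\operatorname{Im}\gamma\tau\geq Y$ is $O(1+1/Y)$, uniformly in $\tau$ \cite[Lemma 2.10]{Iwaniec}. It follows that
\begin{equation}\label{eq:uY}
\|u_Y\|\ll(Y+1/Y)^Ae^{\frac52\pi\delta Y}.
\end{equation}

Put $V=1/(4Y)$. By the same counting bound, the rectangle $[0,1]\times[V,\frac54V]$ covers the modular curve $O(1+Y)$ times. So there is a height $v\in[V,\frac54V]$ at which
\[
\int_0^1|u_Y(x+iv)|\,dx\ll(Y+1/Y)^A\|u_Y\|.
\]
We compute the coefficient of $q^\nu$ in $h=u_Y+R_Y$ at this height. By \eqref{eq:uY}, the contribution of $u_Y$ is $O(\mathcal E)$, where
\[
\mathcal E=(Y+1/Y)^Ae^{\frac52\pi(\delta Y+\nu V)}.
\]
The identity coset in $R_Y$ contributes nothing. A coset with lower left entry $c\geq2$ has $\operatorname{Im}\gamma\tau\leq1/(4v)\leq Y$, so its term vanishes.

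Cosets with $c=1$ occur only for $N=1$. By \eqref{eq:slash}, their contribution unfolds to
\[
\frac1{\sqrt2}\int_{\R}\psi\!\left(\frac v{|\tau|^2Y}\right)(-i\tau)^{-\kappa}e\!\left(\frac\delta\tau-\nu\tau\right)dx .
\]
Where the factor $\psi$ differs from $1$ we have $|e(\delta/\tau)|\leq e^{\frac52\pi\delta Y}$. As $\kappa>1$, deleting this factor changes the integral by $O(\mathcal E)$. What remains is the standard integral representation of $\pi\sqrt2\,(\nu/\delta)^{(\kappa-1)/2}I_{\kappa-1}(4\pi\sqrt{\delta\nu})$.

Choose $Y=\frac12\sqrt{\nu/\delta}$. Then $\delta Y+\nu V=\frac14\sqrt{dm}$, so $\mathcal E\ll(dm)^Ae^{\frac58\pi\sqrt{dm}}$. This proves the estimate. Finally we replace the coefficients by their real parts, which preserves optimality by Lemma \ref{lem:rational}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r$ as in Proposition \ref{prop:periodic}, and take $C\geq2n\cdot\#\calO$. For $d$ as in the theorem there is a compatible family $(F_N)$ with polar part $i^kq^{-d}$.

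Each $F_N$ differs from the form in Proposition \ref{prop:bound} by a cusp form with real coefficients. Adding $n$ times an integral cusp form to $F_N$ preserves compatibility. By Lemma \ref{lem:rational}, we can therefore arrange that this difference lies in a compact set that does not depend on $d$. Its coefficients are then $O(m^{\kappa/2})$, so the coefficients $c_N(m)$ of $F_N$ also satisfy the estimate of Proposition \ref{prop:bound}.

Let $\chi$ be an irreducible character of $G$. By Lemma \ref{lem:Brauer}, the number
\[
\frac1n\sum_{g\in G}c_{o(g)}(m)\overline{\chi(g)}
\]
is an integer. It equals $\chi(1)/n$ times
\[
\pi\sqrt2\left(\frac md\right)^{\frac{\kappa-1}2}I_{\kappa-1}\bigl(\pi\sqrt{dm}\bigr)+O_{n,k}\left(e^{\frac34\pi\sqrt{dm}}\right).
\]
Since $I_{\kappa-1}(y)\sim e^y/\sqrt{2\pi y}$, this is positive once $dm$ exceeds a constant depending only on $n$ and $k$. As $d>C$, enlarging $C$ ensures this for every $m$. We let $W_m$ be the module with these multiplicities.
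\end{proof}

\section{O'Nan Moonshine at Every Prime}\label{sec:prime}

Here $k=2$. The forms $F_2$ and $F_3$ of Theorem \ref{thm:prime} are given in \cite{DMO}, so we assume that $p\geq5$. Write $\CT$ for the constant term of a $q$-series. We will twice use the following criterion.

\begin{lemma}\label{lem:lattice}
Let $R$ be $\Z$ or $\Z_{(p)}$. Let $y$ be a sequence of rational numbers with bounded denominators, and let $\mathcal S$ be a finite-dimensional $\Q$-space of such sequences. Suppose that $\ell(y)\in R$ for every finite integer combination $\ell$ of coordinates that vanishes on $\mathcal S$. Then some member of $y+\mathcal S$ has all its entries in $R$.
\end{lemma}

\begin{proof}
We may assume that $y\notin\mathcal S$. The coordinate functionals generate a full lattice in the dual of $\Q y+\mathcal S$. This lattice has a basis $\ell_0,\dots,\ell_s$ with $\ker\ell_0=\mathcal S$. Take the sequence $y'$ with $\ell_0(y')=\ell_0(y)$ and $\ell_j(y')=0$ for $j\geq1$.
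\end{proof}

\subsection{Borcherds Products and Rational Torsion}

Let $\vartheta_p=\sum_{r\in\Z}q^{r^2/4p}\ee_{r\bmod2p}$. It has weight $\frac12$ for a Weil representation $\rho_p$, and it spans the holomorphic forms of that weight and type \cite[Lemma 2.1]{BS}.

\begin{proposition}\label{prop:Mazur}
Let $f=\sum c(D,r)q^{D/4p}\ee_r$ be weakly holomorphic of weight $\frac12$ for $\rho_p$, with rational coefficients. Suppose that $c(0,0)=0$, and that $c(D,r)\in\Z$ for $D<0$. Then $c(j^2,j)\in\Z$ for all $j\geq1$.
\end{proposition}

\begin{proof}
By \cite[Theorem 13.3]{Bor98} (see \cite[Theorem 6.1]{BO} for this case), there is a number $\rho$ such that
\[
\Psi=q^{\rho}\prod_{j\geq1}(1-q^j)^{c(j^2,j)}
\]
is meromorphic on $\HH$, with zeros and poles only at CM points. It has weight $0$, with a character, for the group generated by $\Gamma_0(p)$ and the Fricke involution $w_p$. The character has finite order by the correction to \cite{Bor99}. So a power of $\Psi$ lies in $\Q(X_0(p))$. We must show that $q^{-\rho}\Psi\in\Z[[q]]$.

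The elliptic points of $X_0(p)$ of a given order are conjugate over $\Q$, so $\Psi$ has the same order at each of them. Put $\gamma_2=E_4/\eta^8$ and $\gamma_3=E_6/\eta^{12}$. We can then choose integers $\alpha$ and $\beta$ so that the order of $\Psi_1=\Psi\gamma_2^\alpha\gamma_3^\beta$ at each elliptic point is divisible by the order of that point.

The divisor of $\Psi_1$ on $X_0(p)$ is now the sum of an integral $\Q$-rational divisor $Z$, supported at CM points, and a rational combination of the two cusps. The class of $(0)-(\infty)$ is torsion, so $Z-\deg(Z)(\infty)$ defines a torsion point of $J_0(p)(\Q)$. By Mazur \cite[Theorem 1]{Mazur}, the torsion subgroup of $J_0(p)(\Q)$ is generated by $(0)-(\infty)$ and has order $(p-1)/\gcd(p-1,12)$. Hence
\[
\Psi=\gamma_2^{-\alpha}\gamma_3^{-\beta}\,g\,u^s,\qquad u(\tau)=\frac{\eta(\tau)}{\eta(p\tau)},
\]
where $s\in\Q$, and $g\in\Q(X_0(p))$ has leading coefficient $1$ and divisor $Z$ away from the cusps.

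Singular moduli are algebraic integers. So $g$ and $g^{-1}$ become holomorphic on $\HH$ after multiplication by a monic integer polynomial in the $j$-invariant. Both therefore have bounded denominators. Since their leading coefficients are $1$, Gauss' lemma shows that $g\in\Z((q))$.

It remains to show that $s\in\Z$. The quotient $\Psi/(\Psi\circ w_p)$ is constant, and it is a constant multiple of
\[
\frac{g}{g\circ w_p}\left(\frac{E_4(p\tau)}{E_4(\tau)}\right)^{\alpha}\left(\frac{E_6(p\tau)}{E_6(\tau)}\right)^{\beta}u^{s'},\qquad s'=2s+8\alpha+12\beta .
\]
Thus $u^{s'}$ is a function on $X_0(p)$, with divisor $\frac{s'(p-1)}{24}((0)-(\infty))$. Comparing with the order of $(0)-(\infty)$, we see that $s'$ is an integer multiple of $24/\gcd(p-1,12)$, which is even. So $s$ is an integer.
\end{proof}

\begin{proposition}\label{prop:integral}
There is a form $F'\in\calA_p$ with polar part $-q^{-4}+2$.
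\end{proposition}

\begin{proof}
Consider level one weakly holomorphic Jacobi forms of weight $2$ and index $p$,
\[
\phi=\sum C(D,r)\,q^{(D+r^2)/4p}\zeta^r,
\]
where $C(D,r)$ depends on $r$ modulo $2p$. We require that $C(-4,\pm2)=-1$, that $C(0,0)=2$, and that all other $C(D,r)$ with $D\leq0$ vanish. These data pair to zero with $\vartheta_p$. So such a $\phi$ exists by Proposition \ref{prop:duality}. By McGraw's theorem \cite{McGraw}, that spaces of modular forms for Weil representations have integral bases, we may take it to have rational coefficients with bounded denominators.

The function $\phi(p\tau,z)$ transforms with index $1$ under $\Gamma_0(p)$ and under translation by $\Z p\tau+\Z$. Therefore
\[
\varphi^+(\tau,z)=\frac12\sum_{b\bmod p}q^{b^2}\zeta^{2b}\phi(p\tau,z+b\tau)
\]
is a Jacobi form of index $1$ and level $p$. Its series is
\begin{equation}\label{eq:Fplus}
F^+=\sum_m\Bigl(\frac12\sum_{\substack{r\bmod2p\\r^2\equiv-m\ (4p)}}C(m,r)\Bigr)q^m=-q^{-4}+1+\cdots .
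\end{equation}
The modularity of $\phi$ gives
\[
\varphi^+|S=\frac1{2p^2}\sum_{b\bmod p}\phi\Bigl(\frac\tau p,\frac{z+b}p\Bigr)=\frac1{2p}\sum_{p\mid r}C(D,r)\,q^{(D+r^2)/4p^2}\zeta^{r/p}.
\]
So the vector attached to $\varphi^+$ has no pole at the cusp $0$, and takes the value $\frac1p\ee_0$ there.

We claim that $\phi$ can be changed by a cusp form so that $F^+$ is integral. Let $\ell(\sum y_mq^m)=\sum_{m>0}b_my_m$ be a finite integer combination that vanishes on the series \eqref{eq:Fplus} of all cusp forms. By Proposition \ref{prop:duality} and \cite{McGraw}, there is a rational form $f$ of weight $\frac12$ for $\rho_p$ with $c(-m,r)=b_m$ for all $m>0$ and all $r$ with $r^2\equiv-m\pmod{4p}$. Subtracting a multiple of $\vartheta_p$, we may assume that $c(0,0)=0$. The pairing of $f$ with the theta coefficients of $\phi$ has weight $2$ and level one, so its constant term vanishes. This says that
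\[
2\ell(F^+)-2c(4,2)=0 .
\]
Hence $\ell(F^+)\in\Z$ by Proposition \ref{prop:Mazur}, and the claim follows from Lemma \ref{lem:lattice}.

Finally, let $\mathfrak O$ be a maximal order in the definite quaternion algebra of discriminant $p$, and put
\[
\varphi^-=\sum_{\xi\in\mathfrak O}q^{\operatorname{Nrd}\xi}\zeta^{\operatorname{Trd}\xi}.
\]
This is a holomorphic Jacobi form of weight $2$, index $1$ and level $p$, whose series $F^-$ lies in $1+q\Z[[q]]$. The lattice $\mathfrak O$ has rank $4$ and determinant $p^2$, so Poisson summation shows that the value at the cusp $0$ is $-\frac1p\ee_0$. We take $F'=F^++F^-$.
\end{proof}

\subsection{Reduction Modulo $p$}

Let $\vartheta=(\vartheta_0,\vartheta_1)=(\theta_0(\tau,0),\theta_1(\tau,0))$. It has weight $\frac12$ and level one for the dual of $\varrho$.

\begin{proposition}\label{prop:DR}
Let $f=(f_0,f_1)$ be weakly holomorphic of weight $\frac12$ and level $p$ for the dual of $\varrho$, with rational coefficients. Suppose that $f$ is holomorphic at $0$, and that at $\infty$ it has integral principal part and constant term $0$. Then $f$ and $f|S$ have $p$-integral coefficients.
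\end{proposition}

\begin{proof}
Put $\vartheta'=(q\frac{d}{dq}-\frac1{24}E_2)\vartheta$, so that $\vartheta_0\vartheta_1'-\vartheta_1\vartheta_0'=\frac12\eta^6$. Then
\[
f=a\vartheta+b\vartheta',\qquad b=2(\vartheta_0f_1-\vartheta_1f_0)/\eta^6,
\]
where $a$ and $b$ are weakly holomorphic forms of weights $0$ and $-2$ for $\Gamma_0(p)$. They have rational coefficients with bounded denominators at both cusps. At either cusp, $f$ is $p$-integral if and only if $a$ and $b$ are.

Suppose that the conclusion fails. Multiply $f$ by the least power of $p$ that makes it $p$-integral at both cusps. Modulo $p$, the new $f$ has no pole at either cusp, and is non-zero at one of them.

We use the model of $Y_0(p)$ over $\Z_{(p)}$ of Deligne and Rapoport \cite{DR}. It is regular, and its special fiber consists of two reduced components meeting at the supersingular points. The component through $\infty$ parametrizes the pairs $(E,\ker\mathrm{Frob})$, and the component through $0$ parametrizes the pairs $(E^{(p)},\ker\mathrm{Ver})$. By the $q$-expansion principle, $a$ and $b$ extend to this model.

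On the first component, $a$ and $b$ are level one forms modulo $p$. The order of $b$ at the cusp is an integer that is at least $-\frac14$. As $b$ has negative weight, it vanishes. Then $a=f_0/\vartheta_0$ is holomorphic with constant term $0$, so it vanishes too.

On the second component, $a$ and $b$ are level one forms of weights $0$ and $-2p$ in the parameter $t=q^{1/p}$. They vanish at the supersingular points, so they are divisible by the Hasse invariant, which has weight $p-1$. If $b\neq0$ there, then the formula for $b$ and the valence formula give
\[
-\frac p4\leq\ord_t(b)\leq\frac{-2p-(p-1)}{12}=-\frac p4+\frac1{12}.
\]
No integer lies in this interval, because $p$ is odd. So $b=0$. Then $a$ is holomorphic of weight $0$ and has a zero, so $a=0$. Thus $f$ vanishes modulo $p$ at both cusps, which is a contradiction.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
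Let $h'$ and $h^{1A}$ be the vectors attached to $F'$ and $F_{1A}$. We apply Lemma \ref{lem:lattice} with $R=\Z_{(p)}$, with $y=(F'-F_{1A})/p$, and with $\mathcal S$ the space of rational cusp forms of level $p$.

Let $\ell(\sum y_mq^m)=\sum_{m>0}b_my_m$ be a finite integer combination that vanishes on $\mathcal S$. By Proposition \ref{prop:duality} there is a form $f$ of weight $\frac12$ and level $p$, holomorphic at $0$, for which $f_0(4\tau)+f_1(4\tau)$ has principal part $\sum b_mq^{-m}$. The argument of Lemma \ref{lem:rational}, applied to $f=a\vartheta+b\vartheta'$, lets us take $f$ to be rational. After subtracting a multiple of $\vartheta$, it satisfies the hypotheses of Proposition \ref{prop:DR}.

Now apply the residue theorem on $X_0(p)$ to the weight $2$ form $\sum_\mu f_\mu(h'_\mu-h^{1A}_\mu)$. The vector $h'-h^{1A}$ vanishes at $\infty$, the vector $h'$ vanishes at $0$, and the cusp $0$ has width $p$. We obtain
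\[
\ell(F'-F_{1A})=p\cdot\CT\sum_\mu(f|S)_\mu\,h^{1A}_\mu\ \in\ p\Z_{(p)} .
\]
By Lemma \ref{lem:lattice}, some $F''\in F'+\mathcal S$ is $p$-integral and congruent to $F_{1A}$ modulo $p$. Choose an integer $s\equiv1\pmod p$ that clears the denominators of $F''$. Then $F_p=F'+s(F''-F')$ has the required properties.

In the groups named in the theorem, every non-trivial element has prime order and the group order is square-free. So the last assertion follows from Lemma \ref{lem:Brauer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
The form $F_p$ is the sum of $F^+$, $F^-$ and a cusp form. By \eqref{eq:Fplus}, the coefficient of $q^D$ in $F^+$ vanishes when $\left(\frac{-D}p\right)=-1$. By Gross \cite[\S12]{Gross87}, the ternary theta series $F^-$ is the sum of a cusp form and a $p$-integral Eisenstein series. For fundamental $-D$ with $\left(\frac{-D}p\right)=-1$, the coefficient of $q^D$ in this Eisenstein series is $\frac{24}{p-1}H(D)\equiv-24H(D)\pmod p$. The sum of the two cusp forms is $p$-integral, since all the other terms are. We take it to be $\sum b_p(m)q^m$.
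\end{proof}

\section{An Example}\label{sec:ex}

The prime $37$ does not divide $\#\ON$ or the order of the monster, and $X_0^+(37)$ has positive genus. Theorem \ref{thm:prime} and Corollary \ref{cor:class} nevertheless apply. The table lists six fundamental discriminants $-D$ with $\left(\frac{-D}{37}\right)=-1$, with the dimensions taken from \cite[\S7]{DMO}.
\[
\begin{array}{|r|r|c|c|}
\hline
D&\dim W^{\ON}_D&H(D)&\dim W_D^{\ON}+24H(D)\pmod{37}\\
\hline\hline
8&26124256&1&23\\
15&18508941312&2&-23\\
19&392037661056&1&23\\
20&798588584512&2&-23\\
23&6103910176768&3&0\\
31&779869748441088&3&0\\
\hline
\end{array}
\]
By Corollary \ref{cor:class}, the last column is $b_{37}(D)$ modulo $37$. It equals $23$ times the sequence $1,-1,1,-1,0,0$, as one expects from a multiple of a cusp form with small integer coefficients.

\end{document}
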